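\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divi}{div}

\title{Linear normality of primitive\\ set-theoretic complete intersections in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

This paper concerns space curves which can be cut out by two surfaces, over an
algebraically closed field of characteristic zero. Let $S,T\subset\PP^3$ be
surfaces of degrees $s,t$ whose intersection, as a set, is a smooth curve $C$ of
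degree $d$ and genus $g$. The intersection is called \emph{primitive} if
$\Sing(S)\cap\Sing(T)=\emptyset$. The main results will be referred to as L, G,
X$'$ and Q$'$.\footnote{In the text, L = \ref{thmL}, G = \ref{thmG},
X$'$ = \ref{thmX}, Q$'$ = \ref{thmQ}.}

Suppose that the intersection is primitive. Theorem A of Jaffe \cite{J} gives
$d\le g+3$, provided that the surface of smaller degree has only rational
singularities. We remove this proviso and strengthen the conclusion. Theorem (L)
says that \emph{$C$ is linearly normal, whatever the singularities of $S$ and $T$.}
The inequality $d\le g+3$ follows by Riemann--Roch. In particular, no smooth
rational curve of degree at least four is a primitive intersection. The theorem is
false in characteristic two \cite[10.2]{J}.

The true lower bound for the genus is not linear. Under the same single hypothesis,
theorem (G) says that if $C$ is not a line, then
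\[ g\ \ge\ \frac{d^{3/2}}{\sqrt3}-\frac{3d}{2}+1 .\]
The exponent $3/2$ is best possible.

Suppose moreover that $C$ is not a complete intersection and that $s\le t$. The
proof of Jaffe's theorem X gives $s<2d^2$ and $t<2d^4$. Theorem (X$'$) gives
$s\le 3d/2+1$ and $t<d^3$.

Now drop primitivity, and suppose that $d>s$ and $C\not\subset\Sing(S)$. Theorem
(Q$'$) says that $C$ is linearly normal if $T$ is smooth at those points of $C$
where $S$ is not normal. For normal $S$ this is Jaffe's theorem Q.

The closest work since \cite{J} is that of Ellia \cite{E}. He showed that the
surface of larger degree in a primitive intersection may be taken to have only
singularities of type $A$, and applied Miyaoka's inequality \cite{Mi} to it. For the
rational quartic this reduced Jaffe's fifteen possible pairs $(s,t)$ to ten. Ellia
points out that his conditions do not exclude a single curve. Recently Djaljapayan
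\cite{D} proved, without assuming primitivity, that $s,t\ge5$ for a rational
quartic, which removes one of the ten pairs, and that $C$ is linearly normal
whenever $S$ is a normal quartic. For surfaces with ordinary singularities, see
Hartshorne and Polini \cite{HP} and the work of Boraty\'nski cited there. As far as
we know, no smooth connected complex curve had been shown not to be a primitive
intersection.

The proofs rest on two constructions.

The first is used for (G), for (X$'$), and for the case $d\le s\le t$ of (L). We
modify $\Omega_{\PP^3}|_T$ along $C$ and obtain two bundles of rank three on $T$.
Their first Chern class is $(s-4)H$, so it depends on the \emph{smaller} degree.
Each maps to logarithmic forms on a cover of $T$. Simpson's proof of the
Miyaoka--Yau inequality by means of Higgs bundles \cite{Si} can be adapted to them.

The second is used for (Q$'$). If $d>s$ and $C$ is not linearly normal, then $S$ is
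the projection of a surface in $\PP^4$. We move the center of projection slightly,
and compare the values of the equation of $T$ on the two sheets along the new double
curve. Their ratio is a function whose zeros and poles have high multiplicity, and
which is close to $1$ on much of the curve. A Riemann--Hurwitz count, in the spirit
of the Mason--Stothers theorem, then bounds $t$. Nothing needs to be known about the
singular curves of $S$.

The following questions are not settled here.

\medskip\noindent{\bf 1.} Can primitivity be replaced in (L) by the hypothesis that
$S$ has only rational singularities? By \cite{J}, the open range is $s\ge5$,
$d\le s$.

\medskip\noindent{\bf 2.} We do not expect (X$'$) to be sharp. Is $t\le d$ always?
Equality holds for curves of odd degree on a quadric cone.

\medskip\noindent{\bf 3.} The best coefficient of $d^{3/2}$ in (G) lies between
$1/\sqrt3$ and $1$. What is it?

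\section*{Conventions}

\begin{enumerate}
\item By the Lefschetz principle, we may and do work over $\C$. Curves and surfaces
are reduced and irreducible.

\item Throughout, $S=V(F)$, $T=V(G)$, $C$, $s$, $t$, $d$, $g$ are as in the
introduction, and $n=st/d$ is the intersection multiplicity along $C$. The letters
$F,G$ also denote local equations of $S,T$. We write $H$ for the hyperplane class and
its pullbacks.

\item $C$ is \emph{linearly normal} if $H^0(\cO_{\PP^3}(1))\to H^0(\cO_C(1))$ is
onto. Complete intersections, and so plane curves, are linearly normal.

\item Intersection numbers on normal surfaces are those of Mumford; see \cite{Sa}.

\item We use Castelnuovo's bound \cite[III.2]{ACGH} in this form: a smooth
nondegenerate curve satisfies $2g-2\le d(d-4)/2$ in $\PP^3$, and
$2g-2\le d(d-5)/3$ in $\PP^4$.

\item References to \cite{J} use the numbering of the arXiv version.
\end{enumerate}

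\part{Local geometry of primitive intersections}

\section{Local equations}\label{local}

In \S\S\ref{local}--\ref{quot} we assume:
\begin{quote}
$(*)$\quad the intersection is primitive, $C$ is not a complete intersection, and
$s\le t$.
\end{quote}
Then $n\ge2$, $C$ is not planar, and $d\ge3$. If one of the surfaces is smooth at
every point of $C$, then $C$ is a complete intersection \cite[13.4]{J}. So each
surface has a singular point on $C$, and hence neither is singular along all of $C$.

At a point of $C$ where $T$ is smooth, $F|_T$ has divisor $nC$. There are therefore
analytic coordinates $x,y,z$ and a function $a$ with
\begin{equation}\label{normal}
G=x,\qquad F=ax+y^n,\qquad C=V(x,y).
\end{equation}
Where $S$ is smooth, the same holds with $F$ and $G$ interchanged.

Let $N_C$ be the normal bundle. Let $L$ be the kernel of $dF:N_C\to\cO_C(s)$, and
let $P$ be the divisor of zeros of this map. In the coordinates \eqref{normal}, $L$
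is generated by $\partial_y$ and $P$ is the divisor of $a|_C$. Put
\[ \ell=\deg L,\qquad p=\deg P>0,\qquad \Delta=(1-1/n)p .\]
The partial derivatives of $F$ vanish on $P$, so $p\le d(s-1)$. The next lemma is a
form of Jaffe's theorem I \cite[10.1]{J}; see also \cite[\S1]{E}.

\begin{lemma}\label{numerics}
We have $\ell-p=2g-2-d(s-4)$, and
\[ \Delta=\frac{d^2}{s}+d(s-4)-(2g-2)=(n-1)\Big(\ell-\frac{d^2}{s}\Big).\]
\end{lemma}

\begin{proof}
The first formula holds because $\deg N_C=4d+2g-2$ and $N_C/L=\cO_C(s)(-P)$. The
leading term of $G|_S$ along $C$ is a rational section of $L^{-n}(t)$. It is regular
and nonzero where $S$ is smooth, and it equals $-y^n/a$ in the coordinates
\eqref{normal}. Hence $dt-n\ell=-p$, that is, $\ell=d^2/s+p/n$. Both formulas for
$\Delta$ follow.
\end{proof}

The following is an explicit version of Ellia's uniformity theorem \cite[\S3]{E}.

\begin{lemma}\label{generalT}
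Replace $G$ by $G+qF$, where $q$ is a general form of degree $t-s$. Then $(*)$ still
holds, and $T$ has exactly $N=d(t-s)+p$ singular points. They lie on $C$, and at each
of them there are coordinates with $F=x$ and $G=xz+y^n$.
\end{lemma}

\begin{proof}
By Bertini's theorem the new surface is smooth off $C$. At the points of $P$ the
differential of $G$ is unchanged. Along $C$ we have $dG=\gamma\,dF$, where $\gamma$
is a section of $\cO_C(t-s)(P)$ with no zero on $P$. Together with the forms $q$, it
spans a linear system without base points. So $\gamma+q$ has $N$ simple zeros, none
on $P$, and these are the singular points of the new surface. That surface is
therefore normal, and so irreducible. At a singular point write $F=x$, $G=ax+y^n$.
Since $a|_C$ has a simple zero, we may take $z=a$.
\end{proof}

From now on, when $(*)$ is assumed, $T$ is chosen in this way.

\section{Two bundles of rank three}

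Each singular point of $T$ has an orbifold chart
\[ \C^2\to T,\qquad (u,\eta)\mapsto(x,y,z)=(u^n,u\eta,-\eta^n).\]
By a \emph{bundle on $T$} we mean a vector bundle on $T_{\rm reg}$ whose pullback to
each chart extends over the origin.

Adjoin to $\C(T)$ the $n$th roots of $F/x_i^s$, where $x_0,\dots,x_3$ are the
homogeneous coordinates. This is a Galois extension. Let $\rho:Z\to T$ be an
equivariant resolution of the normalization of $T$ in it, such that
$D=\rho^{-1}(C)_{\rm red}$ has simple normal crossings. Locally on $Z$ we have
$F=u^n$ with $u$ holomorphic. Over a singular point of $T$, the function $\eta=y/u$
satisfies $\eta^n=-z$, so it is holomorphic too. Thus $\rho$ factors locally through
the charts, and a bundle $W$ on $T$ induces an equivariant vector bundle $W_Z$ on $Z$.

We divide all intersection numbers on $Z$ by $\deg\rho$, so that $H^2=t$. The Chern
numbers of $W$ are those of $W_Z$. The \emph{degree} of a sheaf is $c_1\cdot H$; on
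$T$ it is the degree on a general plane section. Put
\[ \kappa=s-4,\qquad A(W)=2\ch_2(W)/t=\big(c_1(W)^2-2c_2(W)\big)/t .\]

\medskip\noindent{\bf Definition.} Let $K$ be the kernel of the map
$\cO_T^4\to\cO_T(s-1)$ given by the partial derivatives of $F$, and let
$V=K^*(-1)$. Let $V'$ be the sheaf on $T_{\rm reg}$ generated by $\Omega_{\PP^3}|_T$
and its rational section $dG/F$.
\medskip

By the Euler sequence, $V^*$ is the sheaf of sections $\xi$ of $\Theta_{\PP^3}|_T$
such that $\xi(F)\in F\cO_T$. Off $C$, both $V$ and $V'$ equal $\Omega_{\PP^3}|_T$.

\begin{prop}\label{bundles}
Let $W$ be $V$ or $V'$. Then $W$ is a bundle of rank three on $T$, with
$c_1(W)=\kappa H$. Pullback of forms gives a generically surjective map
$\theta:W_Z\to\Omega_Z(\log D)$, whose kernel has degree $\le0$. Moreover
\begin{align}
A(V)&=\frac{2s\Delta}{d}-s^2+4=\kappa^2+2d-12-\frac{2s(2g-2)}{d},\label{AV}\\
A(V')&=A(V)+\frac2t\Big(\Delta-\frac{d^2}{s}+\frac{d^2}{t}\Big).\label{AVp}
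\end{align}
\end{prop}

\begin{proof}
First take $W=V$. At a point of $C$ where $S$ is smooth, say $F=x$, the sheaf $V$ is
free on $dx/x$, $dy$, $dz$. These pull back to logarithmic forms. At a point of $P$,
the surface $T$ is smooth, so the reflexive sheaf $K$ is free. There
$\Theta_T(-\log C)\subset V^*$, so $V$ maps to $\Omega_T(\log C)$. This defines
$\theta$ everywhere.

The kernel of $\theta$ is generically spanned by $dG$, which has no zero off $C$. At
a general point of $C$ write $F=x$, $G=ax+y^n$, with $a$ a unit. Along $T$,
\[ dG=y^{n-1}\big(n\,dy-y\,dx/x-y\,da/a\big).\]
So the kernel has degree $-t^2+(n-1)d=t(s-t)-d<0$.

The cokernel of $\cO_T^4\to\cO_T(s-1)$ is supported on $P$, where by \eqref{normal}
it is $\cO_T/(a,y^{n-1})$. Its total length is $(n-1)p$. Hence $c_1(K^*)=(s-1)H$ and
$2\ch_2(K^*)=2(n-1)p-(s-1)^2t$. Twisting, we get $c_1(V)=\kappa H$ and
\[ 2\ch_2(V)=2(n-1)p-(s^2-4)t .\]
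Since $(n-1)p=st\Delta/d$, formula \eqref{AV} follows from Lemma \ref{numerics}.

Now take $W=V'$. On $T_{\rm reg}$ there is an exact sequence
\begin{equation}\label{seq}
0\to\cO_T(s-t)\xrightarrow{\ dG/F\ }V'\to\Omega_T\to0 .
\end{equation}
View a chart as the smooth surface $z+\eta^n=0$ in the space $\C^3$ with coordinates
$u,\eta,z$. This space maps to $\PP^3$ by $x=u^n$, $y=u\eta$, and $G/F$ pulls back
to $z+\eta^n$. Thus $dG/F$ generates the conormal bundle of the chart. As the chart
is \'etale over $T$ off the origin, the pullback of $V'$ is the restriction of
$\Omega_{\C^3}$. So $V'$ is a bundle on $T$, and \eqref{seq} extends to an exact
sequence of vector bundles on each chart. This gives $\theta$, with kernel of degree
$t(s-t)\le0$, and it gives $c_1(V')=\kappa H$.

A smooth surface of degree $t$ has Euler number $t^3-4t^2+6t$, and each $A_{n-1}$
point lowers this by $n-1$. The orbifold Gauss--Bonnet formula subtracts a further
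$1-1/n$ for each point, so
\[ c_2(\Omega_T)=t^3-4t^2+6t-N(n-1/n).\]
Using \eqref{seq}, $c_1(\Omega_T)=(t-4)H$, and $Nn=st(t-s)+pn$, we find
\[ 2\ch_2(V')=2pn-2N/n-(s^2-4)t .\]
This exceeds $2\ch_2(V)$ by $2(p-N/n)=2(\Delta-d^2/s+d^2/t)$.
\end{proof}

\part{Inequalities}

\section{An inequality for Chern numbers}

A \emph{Higgs sheaf} will mean a torsion-free sheaf $E$ on $Z$ with a map
$\vartheta:E\to E\otimes\Omega_Z(\log D)$ such that $\vartheta\wedge\vartheta=0$.
Its slope is $\mu(E)=\deg(E)/(t\rank E)$. Stability and semistability are tested on
$\vartheta$-invariant subsheaves of smaller rank.

\begin{lemma}\label{BG}
A semistable Higgs sheaf $E$ of rank $r$ satisfies
\[ 2\ch_2(E)\le c_1(E)^2/r\le t\,r\,\mu(E)^2 .\]
\end{lemma}

\begin{proof}
The class $H$ is nef and big on $Z$, and the second inequality is the Hodge index
theorem. We use the following case of Mochizuki's theorem \cite[Theorem 6.5]{Mo}:
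the first inequality holds for a logarithmic Higgs bundle on a smooth projective
surface which is stable with respect to an ample class. Passing to the double dual
extends this to torsion-free sheaves.

Suppose that $E$ is $H$-stable, and let $H'$ be ample. The $H$-slopes of subsheaves
form a discrete set, and their $H'$-slopes are bounded above. So $E$ is stable for
the ample class $H+\delta H'$ when $\delta>0$ is small, and the inequality holds. A
semistable $E$ has a filtration with stable factors $E_i$, all of the same slope.
The Hodge index theorem gives $\sum c_1(E_i)^2/\rank E_i\le c_1(E)^2/r$, which
completes the proof.
\end{proof}

Define
\[ \varphi(b)=\frac{(\kappa-b)^2}{3}+b^2=\frac{\kappa^2}{4}+\frac{(\kappa-4b)^2}{12}.\]
This function is decreasing for $b\le\kappa/4$.

\begin{prop}\label{chern}
Assume that $s\ge4$, and let $W$ be $V$ or $V'$. Let $b\le\kappa/4$, and assume that
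every torsion-free quotient of $W$ of rank one has degree $\ge bt$. Then
$A(W)\le\varphi(b)$.
\end{prop}

\begin{proof}
Make $E=\cO_Z\oplus W_Z$ into a Higgs sheaf by $\vartheta(f,w)=(\theta(w),0)$. Then
$\mu(E)=\kappa/4\ge0$ and $\ch_2(E)=\ch_2(W)$. If $E$ is semistable, Lemma \ref{BG}
gives $A(W)\le\kappa^2/4\le\varphi(b)$.

Otherwise, consider the Harder--Narasimhan filtration of $E$ by saturated invariant
subsheaves. It is unique, so it is preserved by the Galois group. It is also
preserved by rescaling the summand $\cO_Z$, since this only rescales $\vartheta$. Its
terms are therefore compatible with the direct sum. The first term $E_1$ has slope
$>\kappa/4\ge0$, so it is neither $\cO_Z$ nor $\ker\theta$. Hence
$E_1=\cO_Z\oplus W_1$, with $W_1$ of rank one or two. If the last factor of the
filtration has rank one, then by Galois descent it comes from a quotient of $W$, away
from finitely many points of $T$. Its slope $\beta$ then satisfies
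$b\le\beta<\kappa/4$.

Suppose that $W_1$ has rank two. Applying Lemma \ref{BG} to $E_1$ and $E/E_1$, we
get $A(W)\le\varphi(\beta)\le\varphi(b)$.

Suppose that $W_1$ has rank one. It is a line bundle, of slope $\lambda>\kappa/2$.
Lemma \ref{BG} for $E_1$ reads $c_1(W_1)^2\le c_1(W_1)^2/2$, so $c_1(W_1)^2\le0$.
Put $Q=W_Z/W_1$. Then
\[ tA(W)\le2\ch_2(Q),\qquad
   c_1(Q)^2=\kappa(\kappa-2\lambda)t+c_1(W_1)^2\le0 .\]
If $Q$ is semistable, it follows that $A(W)\le0$. If not, $Q$ has two factors, with
first Chern classes $D_1,D_2$ and slopes $\beta'>\beta$. Since
$2\beta'<\lambda=\kappa-\beta-\beta'$, we have $0<\beta'-\beta<(\kappa-4\beta)/3$.
By the Hodge index theorem,
\[ 2\ch_2(Q)\le D_1^2+D_2^2=\frac{c_1(Q)^2+(D_1-D_2)^2}{2}
   \le\frac{t(\kappa-4\beta)^2}{18}\le t\varphi(b). \qedhere\]
\end{proof}

\section{Quotients of rank one}\label{quot}

To apply Proposition \ref{chern} we need values for $b$. The first lemma goes back to
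Max Noether.

\begin{lemma}\label{noether}
Let $X$ be a smooth plane curve of degree $t\ge4$. A globally generated line bundle
on $X$ of positive degree $<2t-4$ is either $\cO_X(1)$, or $\cO_X(1)(-q)$ for a point
$q$.
\end{lemma}

\begin{proof}
Let $R$ be the divisor of a general section; it is reduced. By Riemann--Roch, a curve
of degree $t-3$ through all but one point of $R$ contains $R$. Now, if at most $2k+1$
points of the plane fail to impose independent conditions on curves of degree $k$,
then $k+2$ of them are collinear \cite[Proposition 1]{EGH}. So some line contains
$t-1$ points of $R$, and at most $t-4$ points are off it. If there were such a point,
the line together with $t-4$ further lines would contain all of $R$ except that
point. Hence $R$ lies on the line.
\end{proof}

\begin{prop}\label{quotients}
Let $m(W)$ be the least degree of a torsion-free quotient of $W$ of rank one.
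\begin{enumerate}
\item[(i)] $m(V)\ge-t$, and $m(V')\ge m(V)-d$.
\item[(ii)] Assume that $t\ge4$ and $2g-2<d(s-4)$. Then $m(V)\ge-1$. If also
$g\ge1$, then $m(V)\ge t-4$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The sheaf $V(1)=K^*$ is generated by four sections outside a finite set, so
$m(V)\ge-t$. In the coordinates \eqref{normal} at a general point of $C$, we have
$dF/F=a\,dG/F+n\,dy/y$ along $T$. So $V(-C)\subset V'$ on a general plane section,
which gives the second inequality.

(ii) Let $Q$ be a torsion-free quotient of $V$ of rank one and degree $<t-4$. We must
show that $\deg Q\ge-1$ and $g=0$. Dually, $Q$ gives a subsheaf of rank one of
$K\subset\cO_T^4$, that is, a rational map $\xi:T\dashrightarrow\PP^3$ with
$\sum\xi_i\,\partial F/\partial x_i=0$. On a general plane section $T\cap\Pi$, we
have $\xi^*\cO(1)=Q(1)$, of degree $<2t-4$. By Lemma \ref{noether} there are two
possibilities. Either $\xi$ is constant, or $\deg Q\in\{0,-1\}$ and
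$\xi|_{T\cap\Pi}$ is given by a linear map $\Lambda_\Pi$, of rank $\ge2$, from the
vector space underlying $\Pi$ to $\C^4$.

In the second case, $\xi$ itself is linear. Indeed, take two general planes. Their
maps are injective on the common line, and agree projectively at $t\ge3$ points of
it. After scaling, they are therefore restrictions of one linear map $\Lambda$ on
$\C^4$. For a third general plane $\Pi$, the map $\Lambda_\Pi$ is proportional to
$\Lambda$ on each of two lines in $\Pi$, and $\Lambda$ is nonzero at their common
point. So $\Lambda_\Pi$ is proportional to $\Lambda|_\Pi$, and $\Lambda$ induces
$\xi$. In the constant case, let $\Lambda$ be $\xi$ times a nonzero linear form.

In both cases $\Lambda$ is a nonzero linear vector field with $\Lambda(F)=0$ on $T$.
It is not a multiple of the Euler field, since $F\ne0$ on $T$. Its image in $N_C$ is
a section of $L$. In the coordinates \eqref{normal} at a point of $P$, its components
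satisfy
\[ a\Lambda_x+ny^{n-1}\Lambda_y\in y^n\cO_T .\]
Since $y$ does not divide $a$ in $\cO_T$, we get $\Lambda_x\in(y^{n-1})$, and then
$\Lambda_y\in(a,y)$. So the image of $\Lambda$ is a section of $L(-P)$. By Lemma
\ref{numerics} this bundle has degree $2g-2-d(s-4)<0$. Therefore $\Lambda$ is tangent
to $C$.

If $\xi$ were constant, all tangent lines of $C$ would pass through one point, and
$C$ would be a line. So we are in the second case, and $\deg Q\ge-1$. The flow of
$\Lambda$ preserves $C$ and $\cO_C(1)$, and it acts nontrivially on $C$ because $C$
is not planar. Hence $g=0$.
\end{proof}

\section{The double curve of a nearby projection}

In this section we do not assume $(*)$. We assume instead:
\begin{quote}
$(**)$\quad $C\not\subset\Sing(S)$, and $T$ is smooth at every point of $C$ at which
$S$ is not normal.
\end{quote}
Let $\nu:S^\nu\to S$ be the normalization. Here $x=(x_0,\dots,x_3)$ denotes the
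vector of homogeneous coordinates.

\begin{prop}\label{double}
Assume that $n\ge3$, $t\ge2$, and $h^0(S^\nu,\cO(1))>4$. Then
\[ (n-2)t\le n(s-1)-3 .\]
\end{prop}

\begin{proof}
Choose $\sigma\in H^0(S^\nu,\cO(1))$ which is not a linear form. Then $(x,\sigma)$
maps $S^\nu$ birationally onto a nondegenerate surface $\tilde S\subset\PP^4$ of
degree $s$. For small $w\in\C^4$, the sections $x+\sigma w$ define a finite map
$\nu_w:S^\nu\to\PP^3$. It is induced by projection from $O_w=(-w:1)$, and
$\nu_0=\nu$.

\medskip\noindent\emph{Step 1: the curve $B$.} Let $w$ be general. A general
hyperplane section of $\tilde S$ is a nondegenerate space curve. Its general plane
projection is birational, and has an ordinary node coming from two distinct smooth
points. Hence $\nu_w$ is birational onto a surface of degree $s$, which has a curve
of ordinary double points whose two preimages in $\tilde S$ are distinct. Let $B$ be
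the normalization of an irreducible curve in $S^\nu\times S^\nu$ whose general point
is such a pair of preimages. Let $\alpha,\alpha':B\to S^\nu$ be the projections.

Since $\nu_w\alpha=\nu_w\alpha'$, the two pullbacks of $\cO(1)$ are one line bundle
on $B$, of some degree $h>0$. Write $x,\sigma$ and $x',\sigma'$ for the sections
pulled back by $\alpha$ and $\alpha'$. Then $x+\sigma w=x'+\sigma'w$, so
\[ x'=x+\lambda w,\qquad \lambda=\sigma-\sigma'.\]
The section $\lambda$ vanishes exactly where the two points have the same image in
$\tilde S$. In particular $\lambda\ne0$.

The map $\alpha$ is birational onto a curve $B_0$ which has multiplicity one in the
conductor divisor $\mathfrak c$ of $\nu_w$. Since $K_{S^\nu}+\mathfrak c\sim(s-4)H$,
adjunction bounds the topological Euler characteristic $\chi(B)$:
\begin{equation}\label{genusB}
-\chi(B)\le(K_{S^\nu}+B_0)\cdot B_0\le(K_{S^\nu}+\mathfrak c)\cdot B_0=(s-4)h .
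\end{equation}

Finitely many points of $\tilde S$ lie over $C\cap\Sing(S)$, and the cone joining any
one of them to $\tilde S$ has dimension $\le3$. As $w$ is general, $O_w$ is on none
of these cones. Hence:
\begin{equation}\label{special}
\text{$\lambda$ vanishes wherever $x$ or $x'$ lies in $C\cap\Sing(S)$.}
\end{equation}

\medskip\noindent\emph{Step 2: the choice of $w$.} Let $\Gamma$ be the non-normal
locus of $S$. By $(**)$, the set $\Sigma=\Gamma\cap T$ is finite, and there is a
vector $v\in\C^4$ such that the derivative $\partial_vG$ has no zero on $\Sigma$.
Every curve in $\Gamma$ meets $\Sigma$, so $\Sigma'=\Gamma\cap V(\partial_vG)$ is
finite too. Choose a pencil of planes $\zeta:\PP^3\dashrightarrow\PP^1$ whose axis
misses $\Gamma$, with $\zeta(\Sigma)\cap\zeta(\Sigma')=\emptyset$. Let
$U\subset\PP^1$ be the complement of small open discs around the points of
$\zeta(\Sigma)$. It is compact and connected. There is a compact neighborhood $M$ of
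$\Gamma$, on which $\zeta$ is defined, and a constant $c>0$, such that on $M$:
\[ |G(x)|\ge c|x|^t\ \text{ if }\zeta(x)\in U,\qquad
   |\partial_vG(x)|\ge c|x|^{t-1}\ \text{ if }\zeta(x)\notin U .\]

The ratio $|\sigma|/|x|$ is bounded on $S^\nu$. So $|\lambda|/|x|$ is bounded on $B$,
uniformly for small $w$, and $x'$ is uniformly close to $x$. Near a normal point of
$S$, the map $\nu$ is an embedding, so $\nu_w$ is injective on a fixed neighborhood
of that point for all small $w$. By compactness, $x(B)\subset M$ for small $w$.

Take $w=\varepsilon v'$ general, with $\varepsilon$ and $|v'-v|$ small. By Taylor's
formula,
\[ G(x')-G(x)=\lambda\hat G,\qquad
   \hat G=\varepsilon\,\partial_{v'}G(x)+O(\varepsilon^2|x|^{t-1}),\]
where $\hat G$ is a holomorphic section on $B$. Put
\[ B_U=\{\zeta(x)\in U\}\subset B,\qquad \Phi=G(x')/G(x).\]
We obtain:
\begin{enumerate}
\item[(a)] on $B_U$, we have $G(x)\ne0$ and $|\Phi-1|<1/2$;
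\item[(b)] off $B_U$, the section $\hat G$ has no zero;
\item[(c)] $B_U$ is nonempty and has at most $h$ connected components, because
$\zeta\circ x:B\to\PP^1$ has degree $h$ and $U$ is connected.
\end{enumerate}

\medskip\noindent\emph{Step 3: counting.} Let $E$ be the greatest common divisor of
$\divi G(x)$ and $\divi G(x')$, and let $e=\deg E$. By (a) and (b),
$E\le\divi\lambda$. So $e\le h$, and $\Phi:B\to\PP^1$ has degree $m=th-e>0$. Choose
$r\in(1/2,1)$ such that the circle of radius $r$ about $1$ contains no critical value
of $\Phi$. Cut $B$ into
\[ B_1=\{|\Phi-1|\le r\},\qquad B_2=\{|\Phi-1|\ge r\}.\]

By (a) and (c), at most $h$ components of $B_1$ meet $B_U$. Every other component
contains a zero of $\Phi-1=\lambda\hat G/G(x)$, which by (b) is a point of
$\divi\lambda-E$. So $B_1$ has at most $2h-e$ components. Each has nonempty boundary,
and therefore
\[ \chi(B_1)\le2h-e .\]

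Near a smooth point of $S$, the function $G|_S$ is an $n$th power. So by
\eqref{special}, every zero or pole of $\Phi$ which is not on $E$ has multiplicity
$\ge n$. If $k$ is the number of distinct zeros and poles, it follows that
$k\le2m/n+(1-1/n)e$. Now $B_2$ is a branched cover, of degree $m$, of a closed disc
containing $0$ and $\infty$. By Riemann--Hurwitz,
\[ \chi(B_2)\le m-(2m-k)\le-(1-2/n)(th-e)+(1-1/n)e .\]
Adding the two estimates and using \eqref{genusB}, we get
\[ -(s-4)h\le2h-(1-2/n)th+(1-3/n)e .\]
Since $n\ge3$ and $e\le h$, this gives $(1-2/n)t\le s-1-3/n$.
\end{proof}

\part{Application to set-theoretic complete intersections}

\section{Theorem Q$'$}

\begin{theorem}[``Q$'$'']\label{thmQ}
Let $S,T\subset\PP^3$ be surfaces meeting set-theoretically in a smooth curve $C$.
Assume that $C\not\subset\Sing(S)$, that $T$ is smooth at every point of $C$ at which
$S$ is not normal, and that $\deg C>\deg S$. Then $C$ is linearly normal.
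\end{theorem}

\begin{proof}
We may assume that $C$ is not planar, so that $s,t\ge2$. We begin with Jaffe's
argument \cite[11.8]{J}, applied to $S^\nu$. There is a unique curve
$C^\nu\subset S^\nu$ over $C$. It maps isomorphically to $C$, and $nC^\nu\sim tH$.
So $C^\nu-H$ is numerically $(d/s-1)H$, which is ample. Sakai's theorem
\cite[5.1]{Sa} says that $H^1(\cO(-R))=0$ for a nef Weil divisor $R$ with $R^2>0$ on
a normal projective surface. Hence $H^1(S^\nu,\cO(H-C^\nu))=0$, and
\[ H^0(S^\nu,\cO(1))\to H^0(C,\cO(1)) \]
is onto. This proves the theorem if $h^0(S^\nu,\cO(1))=4$, and in particular if $S$
is normal.

Suppose that $d>t$. Add to the equation of larger degree (either one, if $s=t$) a
general multiple of the other. The resulting surface is smooth off $C$ and at a
general point of $C$, so it is normal. Its degree is $<d$, so the case just treated
applies.

There remains the case where $s<d\le t$ and $h^0(S^\nu,\cO(1))>4$. Then $S$ is not
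normal, so $n=st/d\ge s\ge3$. Since $t\ge s+1$,
\[ (n-2)t\ge n(s-1)+2(n-s)-2\ge n(s-1)-2 .\]
This contradicts Proposition \ref{double}.
\end{proof}

\section{Theorem L}

\begin{theorem}[``L'']\label{thmL}
Let $S,T\subset\PP^3$ be surfaces meeting set-theoretically in a smooth curve $C$ of
degree $d$ and genus $g$. Assume that $\Sing(S)\cap\Sing(T)=\emptyset$. Then $C$ is
linearly normal. In particular $d\le g+3$.
\end{theorem}

\begin{proof}
Suppose that $C$ is not linearly normal. Then it is not a complete intersection, and
we may assume $(*)$. This implies $(**)$, so $d\le s$ by Theorem \ref{thmQ}. Since
$h^0(\cO_C(1))\ge5$, the curve has a nondegenerate embedding of degree $d$ in
$\PP^4$. Hence $4\le d\le s\le t$, and
\begin{equation}\label{cast}
2g-2\le d(d-5)/3<d(s-4).
\end{equation}
So Propositions \ref{chern} and \ref{quotients} both apply. Every value of $b$ used
below is permitted by Proposition \ref{quotients}.

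\medskip\noindent\emph{Case I: $g=0$.} By \eqref{AV},
\[ A(V)=\kappa^2+2(d-4)+4(s-d)/d\ge\kappa^2 .\]
Taking $b=-1/4$ gives $3\kappa^2\le\kappa^2+\kappa/2+1/4$, so $\kappa=0$. Thus
$d=s=4$, $\Delta=6$, and $A(V)=0$. Now use $V'$, with $b=-5/t$. By \eqref{AVp},
\[ \frac4t+\frac{32}{t^2}=A(V')\le\frac{100}{3t^2},\]
which is false for $t\ge4$.

\medskip\noindent\emph{Case II: $g\ge1$.} Then $d\ge5$. By \eqref{AV} and
\eqref{cast},
\[ A(V)\ge\frac{\kappa^2}{3}+\frac23\big((s-3)(s-d)-2\big).\]
Taking $b=0$ gives $A(V)\le\kappa^2/3$. If $s>d$, then $(s-3)(s-d)\ge3$, a
contradiction. So $s=d$ and $n=t$. By Lemma \ref{numerics} and \eqref{cast},
\[ \Delta=d(d-3)-(2g-2)\ge\tfrac23d(d-2),\qquad (t-1)\mid\Delta .\]
We have $m(V')\ge t-4-d$, and by \eqref{AVp},
\begin{equation}\label{last}
A(V')\ge\frac{\kappa^2}{3}-\frac43+\frac2t\Big(\Delta-d+\frac{d^2}{t}\Big).
\end{equation}

Suppose that $d=5$. Then $g=1$, $\kappa=1$, $\Delta=10$, and $t\in\{6,11\}$. Take
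$b=(t-9)/t$. For $t=6$, we get $A(V')\ge37/18$, whereas $\varphi(-1/2)=1$. For
$t=11$, we get $A(V')\ge39/121$, whereas $\varphi(2/11)=31/121$. Both contradict
Proposition \ref{chern}.

Suppose that $d\ge6$ and $t\le d+3$. Take $b=-d/t$. Comparing \eqref{last} with
$\varphi(b)$ and multiplying by $3t/2$, we get
\[ 3(\Delta-d)-\kappa d+d^2/t\le2t\le2d+6 .\]
The left side exceeds $d(d-3)$, which is at least $2d+6$. This is a contradiction.

Suppose finally that $d\ge6$ and $t\ge d+4$. Take $b=0$. Then \eqref{last} gives
$3(\Delta-d)\le2t-3d^2/t$. The right side increases with $t$, and
$t\le\tau:=\Delta+1$. Hence
\[ \tau+3d^2/\tau\le3d+3 .\]
The left side is at least $2\sqrt3\,d$, which forces $d=6$. The inequality then says
that $9\le\tau\le12$. But $\Delta\ge16$, so this too is impossible.
\end{proof}

\section{Theorems G and X$'$}

\begin{lemma}\label{key}
Assume $(*)$ and $s\ge4$. Then $\Delta\le d(2s/3-1)$. Equivalently,
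\[ \frac{2g-2}{d}\ge\frac ds+\frac s3-3 .\]
\end{lemma}

\begin{proof}
By Proposition \ref{quotients}(i), we may apply Proposition \ref{chern} to $V$ with
$b=-1$. By \eqref{AV}, this gives $2s\Delta/d-s^2+4\le(s-3)^2/3+1$, which is the
first inequality. The second follows from Lemma \ref{numerics}.
\end{proof}

\begin{theorem}[``G'']\label{thmG}
Let $S,T\subset\PP^3$ be surfaces meeting set-theoretically in a smooth curve $C$ of
degree $d\ge2$ and genus $g$. Assume that $\Sing(S)\cap\Sing(T)=\emptyset$. Then
\[ g\ge\frac{d^{3/2}}{\sqrt3}-\frac{3d}{2}+1 .\]
\end{theorem}

\begin{proof}
We must show that $(2g-2)/d\ge2\sqrt{d/3}-3$. For a complete intersection of type
$(a,b)$, the left side is $a+b-4\ge2\sqrt d-4$, which suffices since $d\ge2$. So we
may assume $(*)$.

If $s\ge4$, use Lemma \ref{key} and $d/s+s/3\ge2\sqrt{d/3}$. If $s\le3$, then
$\Delta<p\le d(s-1)$, so Lemma \ref{numerics} gives $(2g-2)/d>d/3-3$. This suffices
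for $d\ge12$. For $3\le d\le12$, Theorem \ref{thmL} gives $(2g-2)/d\ge2-8/d$, and in
this range $5-8/d\ge2\sqrt{d/3}$.
\end{proof}

A transversal intersection of two smooth surfaces of equal degree has
$g=d^{3/2}-2d+1$. So the exponent cannot be improved.

\begin{corollary}
A smooth curve $C\subset\PP^3$ of degree $d\ge16$ with $H^1(\cO_C(1))=0$ is not a
primitive intersection.
\end{corollary}

\begin{proof}
Such a curve is not planar, so $g\le d-3$ by Riemann--Roch. Theorem \ref{thmG} would
give $5-8/d\ge2\sqrt{d/3}$, which fails for $d\ge16$.
\end{proof}

\begin{theorem}[``X$'$'']\label{thmX}
Let $S,T\subset\PP^3$ be surfaces of degrees $s\le t$, meeting set-theoretically in a
smooth curve $C$ of degree $d$. Assume that $\Sing(S)\cap\Sing(T)=\emptyset$ and that
$C$ is not a complete intersection. Then $s\le3d/2+1$ and $t<d^3$.
\end{theorem}

\begin{proof}
Here $d\ge3$. Suppose that $s\ge3(d+1)/2$. The function $d/s+s/3$ increases with $s$
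in this range, so Lemma \ref{key} gives
\[ \frac{2g-2}{d}\ge\frac{d-4}{2}+\frac{d-3}{6(d+1)} .\]
For $d>3$ this contradicts Castelnuovo's bound, and for $d=3$ it contradicts $g=0$.
Hence $s\le3d/2+1$.

By Lemma \ref{numerics}, $\ell-d^2/s$ is a positive multiple of $1/s$. So
$n-1\le s\Delta$, and $t=nd/s\le d/s+d\Delta$. If $s\ge4$, then
$\Delta\le d(2s/3-1)\le d(d-1/3)$. If $s\le3$, then $\Delta<2d\le d(d-1/3)$. In
either case $t\le d^3-d^2/3+d/2<d^3$.
\end{proof}

\end{document}
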